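\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Plurisubharmonic functions and dyadic martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

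\begin{abstract}
By a theorem of Zygmund, a function $f$ holomorphic in the polydisc
$\D^n$ has unrestricted boundary limits almost everywhere if
$\log^+|f|$ has bounded $L(\log L)^{n-1}$ means. The proof uses only
that $\log^+|f|$ is subharmonic in each variable, and the classical
counterexamples of Bohr and Saks are not plurisubharmonic.

We show that plurisubharmonicity gives nothing more. For $n\ge2$ and
every convex $\Phi(t)=o(t\log^{n-1}t)$ there is a plurisubharmonic
function $u\ge0$, with bounded means of $\Phi(u)$, which is radially
unbounded at almost every point of the torus. As a consequence, the
weak type maximal theorem for the Nevanlinna class fails in every
dimension $n\ge 2$.

Both results come from a transference theorem: every nonnegative
multi-parameter dyadic martingale can be imitated by a
plurisubharmonic function. The main observation is that an analytic
disc can correlate two long lacunary sums only by sending a part of its
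boundary near a fixed set of very small measure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

\begin{itemize}
\item[$\D$, $\T$] the unit disc and the unit circle.
\item[$d\zeta$, $|E|$] normalized Lebesgue measure on $\T$ or $\T^n$,
and the measure of a set $E$.
\item[$r\zeta$] the point $(r_1\zeta_1,\dots,r_n\zeta_n)$, for
$r\in[0,1)^n$ and $\zeta\in\T^n$. A scalar $r$ stands for $(r,\dots,r)$.
\item[$u^*$] the unrestricted radial maximal function,
$u^*(\zeta)=\sup_{r\in[0,1)^n}|u(r\zeta)|$.
\item[{$P[V]$}] the Poisson integral of a function $V$ on $\T^n$.
\item[$\La\xi,\eta\Ra$] the covariation of continuous martingales;
$\La\xi\Ra=\La\xi,\xi\Ra$.
\end{itemize}

\subsection*{Dyadic martingales}
For $M\ge1$ put $\cA=\{1,\dots,n\}\times\{1,\dots,M\}$, and let
$\Sigma=\{-1,1\}^{\cA}$ carry the uniform probability. We think of
$\om_{(i,j)}$ as the $j$th binary digit of the $i$th coordinate of a
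point of $[0,1)^n$. Functions on $\Sigma$ are then dyadic step
functions, and $M$ may depend on the function.

For $\bk=(k_1,\dots,k_n)\in\{0,\dots,M\}^n$, the indices $(i,j)$ with
$j\le k_i$ form the \emph{past} of $\bk$, and the others form its
\emph{future}. Averaging over the future digits is denoted by $E_\bk$.
The dyadic strong maximal function of $W\ge0$ is
$\cM W=\max_\bk E_\bk W$.

\subsection*{Normalized martingales}
A real continuous local martingale which starts at $0$ and has infinite
quadratic variation is a time change of a standard Brownian motion
$\beta$, see \cite[Ch.~V]{RY}. Stop it when its quadratic variation
reaches $1$. We call the result $\xi$ a \emph{normalized martingale},
and we call $\beta$ the Brownian motion of $\xi$. Thus
$\xi_t=\beta(\La\xi\Ra_t)$ and $\xi_\infty=\beta(1)$.

\section{Introduction and main results}

\subsection{The Fatou theorem in the polydisc}
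At the level of $H^1$, much of multi-parameter harmonic analysis can be
obtained from the one-parameter theory, one variable at a time, and the
continuous and the dyadic theories agree; see Treil \cite{Tr}. At the
level of $L^1$ every extra parameter costs a logarithm. The Poisson
integral of $V\in L(\log L)^{n-1}(\T^n)$ has unrestricted
non-tangential limits almost everywhere \cite{JMZ}, and by the examples
of Bohr and Saks \cite{Sa} no larger Orlicz class will do.

Holomorphic functions behave better. Since $|f|^p$ is plurisubharmonic
for all $p>0$, nothing is lost in the classes $H^p(\D^n)$. The
difficulty returns in the Nevanlinna class $N(\D^n)$, defined by
\[
\sup_{0<r<1}\int_{\T^n}\log^+|f(r\zeta)|\,d\zeta<\infty .
\]
Zygmund \cite{Z49} proved that $f$ has unrestricted non-tangential
limits almost everywhere if $u=\log^+|f|$ satisfies
\begin{equation}\label{zyg}
\sup_{0<r<1}\int_{\T^n}u(r\zeta)\log^{n-1}(2+u(r\zeta))\,d\zeta<\infty;
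\end{equation}
see also \cite{CZ}, \cite[Ch.~XVII]{Zy} and \cite[Ch.~3]{Ru}. The
essential point is that \eqref{zyg} gives $u^*<\infty$ almost
everywhere, and this holds for every $u\ge0$ which is subharmonic in
each variable.

It is an old question whether the logarithm in \eqref{zyg} is needed.
There is a good reason to hope that it is not. The function
$\log^+|f|$ is plurisubharmonic, and so its mixed derivatives
$\partial_i\bar\partial_j$ are dominated by its one-variable
Laplacians. The Bohr--Saks examples are built from products
$h_1(z_1)\cdots h_n(z_n)$ of Poisson kernels, for which the Laplacians
vanish and the mixed derivatives do not. Our first theorem says that
this hope is unfounded as far as plurisubharmonic functions are
concerned: the exponent $n-1$ is sharp in every dimension.

\begin{thm}\label{t:psh}
Let $n\ge2$, and let $\Phi$ be a convex increasing function on
$[0,\infty)$ such that $\Phi(0)=0$ and $\Phi(t)=o(t\log^{n-1}t)$ as
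$t\to\infty$. There is a plurisubharmonic function $u\ge0$ on $\D^n$
such that
\[
\sup_{r\in[0,1)^n}\int_{\T^n}\Phi(u(r\zeta))\,d\zeta<\infty
\qquad\text{and}\qquad
\limsup_{r_1,\dots,r_n\to1}u(r\zeta)=\infty
\]
for almost every $\zeta\in\T^n$.
\end{thm}

\subsection{The Nevanlinna class}
In the disc, $\log^+f^*$ is in weak $L^1$ for every $f\in N(\D)$. By
slicing, the same is true in the polydisc if the maximal function is
taken over equal radii only. For the unrestricted maximal function it
is false.

\begin{thm}\label{t:nev}
For every $n\ge2$ there is $f\in N(\D^n)$ such that
\[
\limsup_{\la\to\infty}\ \la\,
\bigl|\{\zeta\in\T^n:\log f^*(\zeta)>\la\}\bigr|=\infty .
\]
\end{thm}

\subsection{Transference}
Both theorems are deduced from the following statement.

\begin{thm}\label{t:tr}
Let $n\ge2$, let $W\ge0$ be a function on $\Sigma$, and let $\Phi\ge0$
be continuous and nondecreasing on $[0,\infty)$. Let $\e>0$ and
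$0<\rho<1$. Then there are a continuous function $V\ge0$ on $\T^n$, a
plurisubharmonic function $u$ on $\D^n$ with $0\le u\le P[V]$, radii
$\rho=\rho_0<\rho_1<\dots<\rho_M<1$, and a Borel map
$\pi\colon\T^n\to\Sigma$ such that
\begin{enumerate}
\item $\bigl|\,|\pi^{-1}(B)|-\bP(B)\bigr|\le\e$ for all
$B\subset\Sigma$;
\item $\int_{\T^n}\Phi(V)\,d\zeta\le\E\,\Phi(W)+\e$;
\item for all $\zeta$ outside a set of measure at most $\e$, and for
all $\bk$,
\[
u(\rho_\bk\zeta)\ge (E_\bk W)(\pi(\zeta))-\e,
\qquad \rho_\bk:=(\rho_{k_1},\dots,\rho_{k_n}).
\]
\end{enumerate}
\end{thm}

So every example for the dyadic strong maximal function produces an
example for plurisubharmonic functions, with nearly the same
distribution on the boundary and a maximal function nearly as large.

\subsection{Some remarks}

\begin{rem}
Here is the plan. Each binary digit is replaced by the sign of a long
lacunary sum in the corresponding variable. This turns $W$ into a
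function on $\T^n$. We add a penalty, which is large on a very small
set, and let $u$ be the largest plurisubharmonic minorant of the
Poisson integral. By a theorem of Poletsky, $u$ is an infimum of
averages over analytic discs.

A disc can lower such an average only by correlating the digits. Along
a disc the lacunary sums become Brownian motions, run with clocks over
which we have no control. We show that any correlation leaves a trace
on the pair of paths, which can be recognized \emph{without knowing the
clocks}, and which is very unlikely for independent paths. The paths
can be read off from the boundary point, so the penalty can be placed
on this trace.
\end{rem}

\begin{rem}
Several ingredients are borrowed. The use of rapidly growing
frequencies to imitate independent variables is standard; see Bourgain
\cite{Bo}. Lemma \ref{l:detect} was suggested by the problem of
detecting an unknown directed path in a planar field of noise, studied
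by Arias-Castro, Cand\`es, Helgason and Zeitouni \cite{ACHZ} and by
Chatterjee and Zeitouni \cite{ChZ}. We do not use their results. The
pigeonhole argument which finds a scale at which a monotone function is
nearly affine is the usual coarse differentiation, cf.\ \cite{EFW}.
\end{rem}

\begin{rem}
We do not construct $f\in N(\D^n)$ with $f^*=\infty$ almost everywhere,
and to our knowledge the existence of such an $f$ remains open. In
passing from $u$ to $\log|f|$ one has to multiply $u$ by a large
integer. This preserves the ratio of the two sides of a weak type
inequality, but not their size. Theorems \ref{t:psh} and \ref{t:nev}
show that a Fatou theorem for $N(\D^n)$, if true, can come neither from
the plurisubharmonicity of $\log^+|f|$ alone nor from a weak type
estimate.
\end{rem}

\section{Detecting correlated Brownian motions}

\begin{lm}\label{l:detect}
Let $\delta,\gamma>0$. There is a function
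$\Lambda\colon C[0,1]^2\to[0,\infty)$, Lipschitz on bounded sets, with
the following properties.
\begin{enumerate}
\item If $\beta,\beta'$ are independent standard Brownian motions, then
\[
\bP\{\Lambda(\beta,\beta')>\delta\}\le\gamma .
\]
\item If $\xi,\eta$ are normalized martingales with respect to one
filtration, and $\beta,\beta'$ are their Brownian motions, then
\[
\E\bigl(|\La\xi,\eta\Ra_\infty|-\Lambda(\beta,\beta')\bigr)^+\le\delta .
\]
\end{enumerate}
\end{lm}

It is important that $\gamma$ is independent of $\delta$, and that
$\Lambda$ does not depend on $\xi$ and $\eta$. In this section $C$
denotes absolute constants.

\subsection{Definition of $\Lambda$}
Let $L$ be a large integer, and put
\[
K=L^2,\qquad \sigma=L^{-5},\qquad J=8L^{17}.
\]
Given an integer $m$, split $[0,1]$ into $m$ equal \emph{pieces}, and
split each piece into $K$ equal \emph{steps}. The length of a step is
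$h=1/(mK)$, and the $i$th step is $[s_{i-1},s_i]$, where $s_i=ih$. We
write $i\in p$ if the $i$th step lies in the piece $p$.

Let $\cF_m$ be the set of nondecreasing functions
$\psi\colon[0,1]\to[0,1]$, $\psi(0)=0$, which are affine on each piece
and take values in $\sigma h\Z$ at the endpoints of the pieces. Since
$1/(\sigma h)=L^7m$,
\begin{equation}\label{count}
\#\cF_m\le\binom{(L^7+1)m}{m}\le(6L^7)^m .
\end{equation}
For $x,y\in C[0,1]$ and $\psi\in\cF_m$ put
\[
Q_p(\psi;x,y)=\sum_{i\in p}
\bigl(x(s_i)-x(s_{i-1})\bigr)
\bigl(y(\psi(s_i))-y(\psi(s_{i-1}))\bigr),
\]
and
\[
\Lambda_m(x,y)=\max_{\psi\in\cF_m}\ {\sum_p}'\,|Q_p(\psi;x,y)|,
\]
where $\sum'$ is taken over the pieces on which the slope of $\psi$ is
at most $2L$. Finally, for a large integer $m_0$, define
\[
\Lambda=\frac1J\sum_{j=0}^{J-1}\Lambda_{m_j},\qquad m_j=m_0K^j .
\]
Clearly $\Lambda$ is Lipschitz on bounded sets. Note that the steps for
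$m_j$ are the pieces for $m_{j+1}$.

\subsection{Independent paths}
Fix $\psi\in\cF_m$ and a choice of signs. The sum
$Y=\sum'\pm Q_p(\psi;\beta,\beta')$ has the law of
$\sum_i g_ig_i'\sqrt{he_i}$, where the $g_i,g_i'$ are independent
standard Gaussian variables and the $e_i$ are increments of $\psi$ over
steps. Here $e_i\le2Lh$ and $\sum e_i\le1$. For $t=1/(2h\sqrt L)$ we
have $t^2he_i\le1/2$, so
\[
\E e^{tY}=\prod_i(1-t^2he_i)^{-1/2}\le e^{t^2h}.
\]
Therefore $\bP\{Y>L^{-1/2}\}\le e^{-1/(4hL)}=e^{-mL/4}$. By
\eqref{count}, for large $L$,
\[
\bP\{\Lambda_m>L^{-1/2}\}\le\bigl(12L^7e^{-L/4}\bigr)^m\le2^{-m}.
\]
Summing over $m=m_j$ we get
\begin{equation}\label{indep}
\bP\{\Lambda(\beta,\beta')>L^{-1/2}\}\le2^{1-m_0}.
\end{equation}

\subsection{Correlated paths}
Let now $\xi,\eta$ be as in statement (2). Put
\[
T_s=\inf\{t:\La\xi\Ra_t\ge s\},\qquad \f(s)=\La\eta\Ra_{T_s},
\qquad 0\le s\le1 .
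\]
Then $\f$ is a random nondecreasing function, $\f(0)=0$, $\f(1)\le1$,
and
\[
\xi_{T_s}=\beta(s),\qquad \eta_{T_s}=\beta'(\f(s)).
\]
Fix $m=m_j$. Let $d_i$ and $D_p$ be the increments of $\f$ over the
$i$th step and over the piece $p$. Let $\kappa_p$ be the increment of
$s\mapsto\La\xi,\eta\Ra_{T_s}$ over $p$. Then
$\La\xi,\eta\Ra_\infty=\sum_p\kappa_p$, and by the Kunita--Watanabe
inequality
\begin{equation}\label{KW}
|\kappa_p|\le\sqrt{D_p/m}.
\end{equation}
Define $Q_p(\f)=Q_p(\f;\beta,\beta')$ by the same formula as above.

\subsubsection{The sums $Q_p(\f)$ approximate the covariation}
Write $t_i=T_{s_i}$. By It\^o's formula,
\[
Q_p(\f)-\kappa_p=
\sum_{i\in p}\int_{t_{i-1}}^{t_i}(\xi-\xi_{t_{i-1}})\,d\eta
+\sum_{i\in p}\int_{t_{i-1}}^{t_i}(\eta-\eta_{t_{i-1}})\,d\xi .
\]
Let $\xi_i^*$ and $\eta_i^*$ be the maxima of $|\xi-\xi_{t_{i-1}}|$ and
$|\eta-\eta_{t_{i-1}}|$ on $[t_{i-1},t_i]$. We have
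$\E(\xi_i^*)^4\le Ch^2$ and $\E(\eta_i^*)^2\le4\E d_i$. In particular,
$\E\max_{i\in p}(\xi_i^*)^2\le C\sqrt K\,h$.

The two sums above are martingales. Their quadratic variations are at
most $D_p\max_{i\in p}(\xi_i^*)^2$ and $h\sum_{i\in p}(\eta_i^*)^2$
respectively. The Davis and Cauchy--Schwarz inequalities give
\[
\E|Q_p(\f)-\kappa_p|\le CK^{1/4}\sqrt{h\,\E D_p}.
\]
Since $\sum_p\sqrt{h\,\E D_p}\le\sqrt{hm}=K^{-1/2}$, we obtain
\begin{equation}\label{err1}
\E\sum_p|Q_p(\f)-\kappa_p|\le CL^{-1/2}.
\end{equation}

\subsubsection{At most scales the clock is nearly affine}
Call a piece $p$ \emph{good} if
\[
D_p\le L/m\qquad\text{and}\qquad
\sum_{i\in p}|d_i-D_p/K|\le\sigma h ,
\]
and \emph{bad} otherwise. Let $b_j$ be the total length of the bad
pieces for $m=m_j$. We claim that, for every realization of $\f$,
\begin{equation}\label{bad}
\frac1J\sum_{j=0}^{J-1}b_j\le\frac2L .
\end{equation}

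The pieces with $D_p>L/m$ have total length at most $1/L$. To treat the
other bad pieces, consider
\[
H_j=\sum_p\sqrt{D_p/m}\in[0,1],\qquad
G_p=\sqrt{D_p/m}-\sum_{i\in p}\sqrt{d_ih}\ge0 ,
\]
so that $\sum_pG_p=H_j-H_{j+1}$. Put $a=\sqrt{D_p/K}$. Then
\[
\sum_{i\in p}(\sqrt{d_i}-a)^2=\frac{2aG_p}{\sqrt h},\qquad
\sum_{i\in p}(\sqrt{d_i}+a)^2\le4D_p .
\]
If $D_p\le L/m=LKh$, then $a\le\sqrt{Lh}$, and by Cauchy--Schwarz
\[
\Bigl(\sum_{i\in p}|d_i-D_p/K|\Bigr)^2\le8L^{3/2}Kh\,G_p .
\]
So if such a piece is bad, its length $Kh$ is less than
$8L^{3/2}K^2\sigma^{-2}G_p\le8L^{16}G_p$. Hence
\[
b_j\le1/L+8L^{16}(H_j-H_{j+1}).
\]
The differences telescope, and \eqref{bad} follows from the choice of
$J$.

\subsubsection{Replacing the clock by an element of $\cF_m$}
Round the values of $\f$ at the endpoints of the pieces upwards to
$\sigma h\Z$, and interpolate linearly. This gives a random element
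$\psi\in\cF_m$.

Let $p$ be a good piece, and let $v_p$ be the value of $\f$ at its left
endpoint. The slope of $\psi$ on $p$ is at most $2L$. For $s_i$ in the
closed piece $p$, the numbers $\f(s_i)$ and $\psi(s_i)$ lie in
$[v_p,v_p+2L/m]$ and differ by at most $2\sigma h$. Therefore
\[
|Q_p(\psi;\beta,\beta')-Q_p(\f)|
\le2o_p\sum_{i\in p}|\beta(s_i)-\beta(s_{i-1})|,
\]
where $o_p$ is the modulus of continuity of $\beta'$ on
$[v_p,v_p+2L/m]$ at distance $2\sigma h$.

We estimate $o_p$ for all pieces, good or bad. Since $v_p$ is the value
of $\La\eta\Ra$ at a stopping time, $\beta'(v_p+\cdot)-\beta'(v_p)$ is
a Brownian motion. Cover $[0,2L/m]$ by $CLK/\sigma$ overlapping
intervals of length $4\sigma h$. This gives
\[
\E o_p^4\le C\,\frac{LK}{\sigma}\,(\sigma h)^2=CL^{-2}h^2 .
\]
Thus $\|o_p\|_2\le CL^{-1/2}\sqrt h$. The sum of the increments of
$\beta$ above has $L^2$ norm at most $K\sqrt h$. As $mKh=1$,
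\begin{equation}\label{err2}
\E\sum_{p\text{ good}}|Q_p(\psi;\beta,\beta')-Q_p(\f)|\le CL^{-1/2}.
\end{equation}

\subsubsection{End of the proof of Lemma \ref{l:detect}}
By \eqref{KW} and Cauchy--Schwarz, the sum of $|\kappa_p|$ over the bad
pieces is at most $\sqrt{b_j}$. So for each $j$,
\begin{align*}
|\La\xi,\eta\Ra_\infty|\le\Lambda_{m_j}(\beta,\beta')+\sqrt{b_j}
&+\sum_p|Q_p(\f)-\kappa_p|\\
&+\sum_{p\text{ good}}|Q_p(\psi;\beta,\beta')-Q_p(\f)| .
\end{align*}
Averaging over $j$ and using \eqref{err1}, \eqref{bad} and
\eqref{err2}, we get
\[
\E\bigl(|\La\xi,\eta\Ra_\infty|-\Lambda(\beta,\beta')\bigr)^+
\le CL^{-1/2}.
\]
This bound does not depend on $m_0$. Choose first $L$ according to
$\delta$, and then $m_0$ according to $\gamma$ in \eqref{indep}.
\hfill\qed

\section{Proof of Theorem \ref{t:tr}}

Throughout this section $n$, $M$, $W$, $\Phi$, $\e$ and $\rho$ are
fixed, and $N$ is an integer which tends to infinity.

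\subsection{Lacunary sums}
Given $N$ and $0<\theta\le N^{-2}$, put $r_0=\rho$. Choose successively
positive integers $\la_p$ and radii $r_p\in(r_{p-1},1)$, for
$1\le p\le MN$, so that
\begin{equation}\label{lac}
r_{p-1}^{\la_p}\le\theta,\qquad r_p^{\la_p}\ge1-\theta .
\end{equation}
Put $\rho_j=r_{jN}$. For $\alpha=(i,j)\in\cA$ and $\zeta\in\T^n$, let
$S_\alpha(\zeta)\in C[0,1]$ be the polygonal path with vertices
\[
S_\alpha(\zeta)(l/N)=\sqrt{2/N}\sum_{p=(j-1)N+1}^{(j-1)N+l}
\re\zeta_i^{\la_p},\qquad 0\le l\le N .
\]
Let $X_\alpha(\zeta)=S_\alpha(\zeta)(1)$ and
$X=(X_\alpha)_{\alpha\in\cA}$. Define
\[
\pi(\zeta)=(\sgn X_\alpha(\zeta))_{\alpha\in\cA},\qquad \sgn0:=1 .
\]

Keep $N$ fixed and let $\theta\to0$. By \eqref{lac} the ratios
$\la_{p+1}/\la_p$ tend to infinity. So each nontrivial monomial in the
variables $\zeta_i^{\la_p}$ and their conjugates eventually has mean
zero. Hence the joint law of these variables tends to that of
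independent variables uniformly distributed on $\T$. By Donsker's
theorem we can therefore choose $\theta=\theta_N$ so small that
\begin{equation}\label{donsker}
(S_\alpha)_{\alpha\in\cA}\longrightarrow
\text{independent standard Brownian motions}
\end{equation}
in law, with respect to $d\zeta$, as $N\to\infty$. We fix such a
choice. In particular, statement (1) of Theorem \ref{t:tr} holds for
large $N$.

\subsection{Lacunary sums along an analytic disc}
An \emph{analytic disc centered at $z$} is a holomorphic map $\phi$
from a neighborhood of $\overline\D$ to $\D^n$ with $\phi(0)=z$. We
associate with it a process $Z=(Z^1,\dots,Z^n)$. Let $B$ be a planar
Brownian motion started at $0$, and put $Z_t=\phi(B_t)$ until $B$
reaches $\T$. After that, let the coordinates of $Z$ move as
independent planar Brownian motions, each stopped when it reaches $\T$.

The $Z^i$ are bounded conformal martingales with respect to one
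filtration, and $Z_\infty\in\T^n$. For every continuous $V$ on $\T^n$,
\begin{equation}\label{disc}
\int_\T P[V](\phi(w))\,dw=\E V(Z_\infty).
\end{equation}
We enlarge the filtration so that it also carries independent real
Brownian motions $B_\alpha$, $\alpha\in\cA$, independent of $Z$.

\begin{lm}\label{l:lac}
Let $Z$ be associated with an analytic disc centered at
$\rho_\bk\zeta$. The following limits, as $N\to\infty$, are uniform in
$\bk$, in $\zeta$ and in the disc.
\begin{enumerate}
\item If $\alpha$ is in the past of $\bk$, then
$X_\alpha(Z_\infty)-X_\alpha(\zeta)\to0$ in $L^2$.
\item If $\alpha$ is in the future of $\bk$, there is a normalized
martingale $\mu_\alpha$, with Brownian motion $\beta_\alpha$, such that
\[
\|S_\alpha(Z_\infty)-\beta_\alpha\|_{C[0,1]}\to0
\quad\text{in probability}.
\]
\end{enumerate}
\end{lm}

\begin{proof}
Let $\alpha=(i,j)$ and $p_0=(j-1)N$. Put $Y_p=(Z^i)^{\la_p}$ for
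$p_0<p\le p_0+N$. These are conformal martingales with
$|Y_p(\infty)|=1$.

If $j\le k_i$, then $|Y_p(0)-\zeta_i^{\la_p}|\le\theta$ by \eqref{lac},
and
\[
\E|Y_p(\infty)-Y_p(0)|^2=1-|Y_p(0)|^2\le2\theta .
\]
So $\|X_\alpha(Z_\infty)-X_\alpha(\zeta)\|_2\le3\sqrt{2N\theta}$, which
proves (1).

If $j>k_i$, then $|Z^i_0|\le r_{p_0}$. For $p\ge p_0$ let $\tau_p$ be
the first time when $|Z^i|=r_p$. Put
\[
y_p(t)=\re\bigl(Y_p(t\wedge\tau_p)-Y_p(t\wedge\tau_{p-1})\bigr),
\qquad
\xi=\sqrt{2/N}\sum_{p=p_0+1}^{p_0+N}y_p .
\]
By \eqref{lac}, $|Y_p(\tau_{p-1})|\le\theta$ and
$\E|Y_p(\infty)-Y_p(\tau_p)|^2\le2\theta$. Hence
\begin{equation}\label{close}
\Bigl\|\max_{0\le l\le N}
\bigl|S_\alpha(Z_\infty)(l/N)-\xi(\tau_{p_0+l})\bigr|\Bigr\|_2
\le3\sqrt{2N\theta}.
\end{equation}
Let $A_p=\La y_p\Ra_\infty$. Since $|y_p|\le2$, the variables $A_p$ are
bounded in $L^2$ by an absolute constant. Since $Y_p$ is conformal, the
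conditional expectation of $A_p$ at time $\tau_{p-1}$ equals
\[
\tfrac12\bigl(r_p^{2\la_p}-r_{p-1}^{2\la_p}\bigr)=\tfrac12+O(\theta).
\]
The $y_p$ vary on disjoint time intervals, so
$\La\xi\Ra_{\tau_{p_0+l}}=(2/N)\sum_{p_0<p\le p_0+l}A_p$. By Doob's
inequality,
\begin{equation}\label{clock}
\Bigl\|\max_{0\le l\le N}
\bigl|\La\xi\Ra_{\tau_{p_0+l}}-l/N\bigr|\Bigr\|_2\le CN^{-1/2}.
\end{equation}

Continue $\xi$ after the time $\tau_{p_0+N}$ by adding the increments
of $B_\alpha$. Write the result as $\beta_\alpha(\La\xi\Ra_t)$, and let
$\mu_\alpha$ be obtained by stopping it when $\La\xi\Ra=1$. Statement
(2) follows from \eqref{close}, \eqref{clock} and the uniform
continuity of Brownian paths on $[0,2]$.
\end{proof}

\subsection{The construction}
The parameters $b$, $\delta$, $\gamma$ are chosen in this order, and
none of them depends on $N$. Put $W_0=\max W$.

For $b>0$ let $c(t)=\min(1,|t|/b)$, and define
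\[
G(x)=W(\sgn x)\prod_{\alpha\in\cA}c(x_\alpha),\qquad x\in\R^{\cA}.
\]
For $\om\in\Sigma$, and for $\bk$ with future $F\subset\cA$, define
\[
G_{\bk,\om}(x)=W(\om|_{\cA\setminus F},\sgn x)
\prod_{\alpha\in F}c(x_\alpha),\qquad x\in\R^F .
\]
These finitely many functions are bounded and Lipschitz. Let
$g=(g_\alpha)$ denote a standard Gaussian vector of the appropriate
dimension. Choose $b$ so small that
\begin{equation}\label{b}
\bP\{\min_{\alpha\in\cA}|g_\alpha|>2b\}>1-\e,
\qquad
\E G_{\bk,\om}(g)\ge(E_\bk W)(\om)-\e/3
\end{equation}
for all $\bk$ and $\om$.

By Lemma \ref{l:clt} below, we can choose $\delta>0$ with the following
property. If $\mu_\alpha$, $\alpha\in F$, are normalized martingales
with respect to one filtration, and
$\E|\La\mu_\alpha,\mu_{\alpha'}\Ra_\infty|\le6\delta$ for
$\alpha\ne\alpha'$, then for all $\om$
\begin{equation}\label{delta}
\E G_{\bk,\om}\bigl((\mu_\alpha(\infty))_{\alpha\in F}\bigr)
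\ge\E G_{\bk,\om}(g)-\e/3 .
\end{equation}

Choose $\gamma>0$ such that
\begin{equation}\label{gamma}
(nM)^2\,\Phi(W_0+W_0/\delta)\,\gamma\le\e/2 ,
\end{equation}
and let $\Lambda$ be given by Lemma \ref{l:detect} for these $\delta$
and $\gamma$.

Let $\chi$ be the continuous function equal to $0$ on $[0,\delta]$,
equal to $1$ on $[2\delta,\infty)$, and affine in between. Define
\[
U(\zeta)=\chi\Bigl(\max_{\alpha\ne\alpha'}
\Lambda\bigl(S_\alpha(\zeta),S_{\alpha'}(\zeta)\bigr)\Bigr),
\qquad
V=G(X)+\frac{W_0}{\delta}\,U .
\]
The second term of $V$ is the penalty. Finally, put
\[
u(z)=\inf_\phi\int_\T P[V](\phi(w))\,dw ,
\]
where the infimum is over the analytic discs centered at $z$. By
Poletsky's theorem (Theorem \ref{t:pol} below), $u$ is
plurisubharmonic. Clearly $u\ge0$, and constant discs show that
$u\le P[V]$.

\subsection{The upper estimate}
The function $\Phi(V)$ is a bounded continuous function of the paths
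$S_\alpha$, and this function of the paths does not depend on $N$. So
by \eqref{donsker} its integral converges to the corresponding
expectation for independent Brownian motions.

For such paths the penalty vanishes outside an event of probability at
most $(nM)^2\gamma$, by Lemma \ref{l:detect}(1). Moreover,
$G(g)\le W(\sgn g)$, and $\sgn g$ is uniformly distributed on $\Sigma$.
By \eqref{gamma},
\[
\lim_{N\to\infty}\int_{\T^n}\Phi(V)\,d\zeta\le\E\,\Phi(W)+\e/2 .
\]
This proves statement (2) of Theorem \ref{t:tr} for large $N$.

\subsection{The lower estimate}
By \eqref{donsker} and \eqref{b}, for large $N$ we have
\begin{equation}\label{good}
\min_{\alpha\in\cA}|X_\alpha(\zeta)|>2b
\end{equation}
outside a set of measure $\e$. Fix such a point $\zeta$ and a
multi-index $\bk$ with future $F$, and put $\om=\pi(\zeta)$. Let $Z$ be
associated with an analytic disc centered at $\rho_\bk\zeta$. By
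\eqref{disc} it suffices to show that
\begin{equation}\label{goal}
\E V(Z_\infty)\ge(E_\bk W)(\om)-\e ,
\end{equation}
provided $N$ exceeds a bound independent of $\zeta$, $\bk$ and the
disc.

If $\E U(Z_\infty)\ge\delta$, then $\E V(Z_\infty)\ge W_0$, and
\eqref{goal} holds. Assume that $\E U(Z_\infty)<\delta$. Then for all
$\alpha\ne\alpha'$,
\[
\bP\bigl\{\Lambda(S_\alpha(Z_\infty),S_{\alpha'}(Z_\infty))
\ge2\delta\bigr\}<\delta .
\]
Let $\mu_\alpha$ and $\beta_\alpha$, $\alpha\in F$, be given by Lemma
\ref{l:lac}. Each $\beta_\alpha$ is a standard Brownian motion, and
$\Lambda$ is Lipschitz on bounded sets. So for large $N$ and distinct
$\alpha,\alpha'\in F$,
\[
\bP\{\Lambda(\beta_\alpha,\beta_{\alpha'})>3\delta\}\le2\delta .
\]
Since $|\La\mu_\alpha,\mu_{\alpha'}\Ra_\infty|\le1$, Lemma
\ref{l:detect}(2) gives
\[
\E|\La\mu_\alpha,\mu_{\alpha'}\Ra_\infty|
\le\delta+3\delta+2\delta=6\delta .
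\]
Thus \eqref{delta} applies.

By Lemma \ref{l:lac}(1) and \eqref{good}, with probability $1-o(1)$
each past coordinate $X_\alpha(Z_\infty)$ has sign $\om_\alpha$ and
modulus at least $b$. On this event
\[
G(X(Z_\infty))=G_{\bk,\om}\bigl((X_\alpha(Z_\infty))_{\alpha\in F}\bigr).
\]
By Lemma \ref{l:lac}(2),
$X_\alpha(Z_\infty)-\mu_\alpha(\infty)\to0$ in probability for
$\alpha\in F$. Since $G_{\bk,\om}$ is bounded and Lipschitz,
\eqref{delta} and \eqref{b} give
\begin{align*}
\E V(Z_\infty)\ge\E G(X(Z_\infty))
&\ge\E G_{\bk,\om}\bigl((\mu_\alpha(\infty))_{\alpha\in F}\bigr)-o(1)\\
&\ge(E_\bk W)(\om)-2\e/3-o(1).
\end{align*}
All the terms $o(1)$ are uniform in $\zeta$, $\bk$ and the disc. This
proves \eqref{goal}, and with it the theorem. \hfill\qed

\section{Proofs of Theorems \ref{t:psh} and \ref{t:nev}}

\subsection{Proof of Theorem \ref{t:psh}}
Replacing $\Phi(t)$ by $\Phi(t)+t$, we may assume that $\Phi(t)\ge t$.
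By Lemma \ref{l:saks} below, for each $j\ge1$ there is a dyadic step
function $W_j\ge0$ with
\[
\E\,\Phi(W_j)<2^{-j},\qquad\bP\{\cM W_j>j+1\}>1-2^{-j}.
\]
Apply Theorem \ref{t:tr} to $W_j$, with $\e=2^{-j}$ and
$\rho=1-2^{-j}$. We get plurisubharmonic functions $u_j$, with
$0\le u_j\le P[V_j]$ and $\int\Phi(V_j)\,d\zeta\le2^{1-j}$, such that
\[
\sup\{u_j(r\zeta):r\in[1-2^{-j},1)^n\}>j
\]
outside a set of measure $3\cdot2^{-j}$.

Put $u=\sup_ju_j$. Since $\int V_j\,d\zeta\to0$, the functions $u_j$
tend to $0$ locally uniformly. So $u$ is a locally uniform limit of
finite maxima of the $u_j$, and is plurisubharmonic. By Jensen's
inequality, $\Phi(u)\le\sum_jP[\Phi(V_j)]$, so the means of $\Phi(u)$
are at most $2$. The Borel--Cantelli lemma completes the proof.
\hfill\qed

\subsection{From plurisubharmonic to holomorphic functions}

\begin{lm}\label{l:hol}
For every $A\ge100$ there are a function $g$, holomorphic in a
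neighborhood of $\overline\D{}^n$, a number $\la\ge A$, and a finite
set $\mathcal R\subset(0,1)^n$ such that
\[
\int_{\T^n}\log^+|g|\,d\zeta\le\la/A,\qquad
\bigl|\{\zeta:\max_{r\in\mathcal R}|g(r\zeta)|>e^\la\}\bigr|\ge1/2 .
\]
\end{lm}

\begin{proof}
Put $\e=1/(8A)$. Lemma \ref{l:saks} and Theorem \ref{t:tr}, with
$\Phi(t)=t$, give $u$, $V$ and radii $\rho_\bk$ such that
$\int V\,d\zeta\le2\e$ and the set
\[
F=\{\zeta:\max_\bk u(\rho_\bk\zeta)>2\}
\]
has measure at least $3/4$. Fix $R\in(\rho_M,1)$. Since $P[V]$ is
uniformly continuous, there is $s\in(0,1-R)$ such that
$u\le P[V](R\zeta)+\e$ on the ball of radius $s$ around $R\zeta$, for
every $\zeta\in\T^n$.

Apply Demailly's theorem (Theorem \ref{t:dem} below) to $u$, with a
large integer $q$. Let $f=\sum_l\gamma_le_l$, where the $\gamma_l$ are
independent standard complex Gaussian variables. Almost surely $f$ is
holomorphic in $\D^n$. For each $z$, the variable $\log|f(z)|$ has the
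law of $qu_q(z)+\log|\gamma_1|$.

The upper bound for $u_q$ gives, for large $q$,
\[
\E\int_{\T^n}\log^+|f(R\zeta)|\,d\zeta\le3\e q+O(1)\le4\e q .
\]
The lower bound shows that $\bP\{\log|f(z)|\le q\}\to0$ as
$q\to\infty$, uniformly on the set where $u(z)>2$. By Fubini's theorem
and Chebyshev's inequality, for large $q$ some realization of $f$ has
the following two properties. First,
$\int\log^+|f(R\zeta)|\,d\zeta\le8\e q$. Second,
$\max_\bk|f(\rho_\bk\zeta)|>e^q$ on $F$, except for a set of measure
$1/4$. Take $g(z)=f(Rz)$, $\la=q$ and $\mathcal R=\{\rho_\bk/R\}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:nev}}
We construct $f=\sum_{j\ge1}2^{-j}g_j$, with $g_j\in H^\infty(\D^n)$.
At stage $j$ we also select a compact set of test points in $\D^n$.

Suppose that $g_1,\dots,g_{j-1}$ have been constructed. Choose
$R_j\in(1-2^{-j},1)$ such that the polydisc $R_j\overline\D{}^n$
contains all the earlier test points. Let $C_j\ge1$ be the maximum of
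the Poisson kernel on $R_j\overline\D{}^n\times\T^n$. Take $A=A_j\ge100$
so large that $2C_jA^{-1/2}\le2^{-j}$ and
\begin{equation}\label{bigA}
2^{-j-1}e^\la-\sum_{i<j}\|g_i\|_\infty-2>e^{\la/2}
\qquad\text{for all }\la\ge A .
\end{equation}
Let $g$, $\la=\la_j$ and $\mathcal R$ be given by Lemma \ref{l:hol}.

Let $I\subset\T$ be an arc with $|I|=A^{1/2}/\la$, and let $I'$ be its
middle half. Let $O$ be the outer function whose modulus is $1$ on $I$
and $(1+\|g\|_\infty)^{-1}$ on $\T\setminus I$. For a large integer $s$
put
\[
g_j(z)=O(z_1)\,g(z_1^s,z_2,\dots,z_n).
\]
As $s\to\infty$, the map $\zeta_1\mapsto\zeta_1^s$ equidistributes
every arc. Hence the following statements hold for large $s$.

First, $|g_j|\le1$ on the part of $\T^n$ where $\zeta_1\notin I$, and
so
\begin{equation}\label{norm}
\int_{\T^n}\log^+|g_j|\,d\zeta\le2|I|\la/A=2A^{-1/2}.
\end{equation}
Consequently $\log^+|g_j|\le2^{-j}$, and thus $|g_j|\le2$, on
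$R_j\overline\D{}^n$.

Second, the set $F_j$ of all $\zeta$ such that $\zeta_1\in I'$ and
\[
\max_{r\in\mathcal R}|g(r_1\zeta_1^s,r_2\zeta_2,\dots,r_n\zeta_n)|
>e^\la
\]
has measure at least $|I|/5$.

Third, $|O(r_1^{1/s}\zeta_1)|\ge1/2$ for $\zeta_1\in I'$ and
$r\in\mathcal R$.

The test points of stage $j$ are the points
$(r_1^{1/s}\zeta_1,r_2\zeta_2,\dots,r_n\zeta_n)$ with $r\in\mathcal R$
and $\zeta\in\T^n$. For each $\zeta\in F_j$, one of the test points
corresponding to $\zeta$ satisfies $|g_j|>e^\la/2$.

The series for $f$ converges locally uniformly. We have
$|f|\le\sup_j|g_j|$, so $\log^+|f|\le\sum_j\log^+|g_j|$, and
$f\in N(\D^n)$ by \eqref{norm}. At the test points of stage $j$, the
later terms of the series contribute at most $2$. So \eqref{bigA} gives
$\log f^*>\la_j/2$ on $F_j$, and
\[
\frac{\la_j}{2}\,\bigl|\{\log f^*>\la_j/2\}\bigr|
\ge\frac{A_j^{1/2}}{10}\longrightarrow\infty .
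\]
Since $\la_j\ge A_j\to\infty$, the theorem is proved. \hfill\qed

\section{Appendix: some standard facts}

\subsection{Two theorems on plurisubharmonic functions}

\begin{thm}[Poletsky \cite{Po}]\label{t:pol}
Let $H$ be an upper semicontinuous function on a domain
$\Omega\subset\C^n$. For $z\in\Omega$ let $u(z)$ be the infimum of
$\int_\T H(\phi(w))\,dw$ over all holomorphic maps $\phi$ from a
neighborhood of $\overline\D$ to $\Omega$ with $\phi(0)=z$. Then $u$ is
plurisubharmonic (or identically $-\infty$), and it is the largest such
minorant of $H$.
\end{thm}

\begin{thm}[Demailly {\cite[Prop.~3.1]{De}}]\label{t:dem}
Let $u$ be plurisubharmonic on a bounded pseudoconvex domain
$\Omega\subset\C^n$, and let $q\ge1$. Let $(e_l)$ be an orthonormal
basis of the space of holomorphic functions $f$ with
$\int_\Omega|f|^2e^{-2qu}<\infty$. Then $\sum_l|e_l|^2$ converges
locally uniformly, and $u_q=\frac1{2q}\log\sum_l|e_l|^2$ satisfies
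\[
u(z)-\frac{C_1}{q}\le u_q(z)\le\sup_{|w-z|<s}u(w)
+\frac1q\log\frac{C_2}{s^n}
\]
for $0<s<\operatorname{dist}(z,\partial\Omega)$. The constants $C_1$
and $C_2$ do not depend on $q$.
\end{thm}

\subsection{Martingales with small covariations}

\begin{lm}\label{l:clt}
Let $G$ be a bounded continuous function on $\R^d$, let $g$ be a
standard Gaussian vector in $\R^d$, and let $\e>0$. There is $\delta>0$
with the following property. If $\mu_1,\dots,\mu_d$ are normalized
martingales with respect to one filtration, and
$\E|\La\mu_i,\mu_j\Ra_\infty|\le\delta$ for $i\ne j$, then
$|\E G(\mu(\infty))-\E G(g)|\le\e$.
\end{lm}

\begin{proof}
For $t\in\R^d$, the process
$\exp(i\,t\cdot\mu+\frac12\La t\cdot\mu\Ra)$ is a bounded martingale
with mean $1$. The variable $\La t\cdot\mu\Ra_\infty$ is bounded by a
constant depending on $t$, and differs from $|t|^2$ by at most
$C(t)\delta$ in $L^1$. Hence
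\[
|\E e^{it\cdot\mu(\infty)}-e^{-|t|^2/2}|\le C'(t)\delta .
\]
By L\'evy's continuity theorem, $\mu(\infty)$ converges in law to $g$
along any sequence of such families with $\delta\to0$. This implies the
lemma.
\end{proof}

\subsection{The Bohr--Saks example}
We recall the dyadic form of the example of \cite{Sa}.

\begin{lm}\label{l:saks}
Let $n\ge2$, and let $\Phi\ge0$ satisfy $\Phi(0)=0$ and
$\Phi(t)=o(t\log^{n-1}t)$. For all $\la>0$ and $0<\e<1$ there is a
dyadic step function $W\ge0$ with $\E\,\Phi(W)<\e$ and
$\bP\{\cM W>\la\}>1-\e$.
\end{lm}

\begin{proof}
Use $q$ digits in each coordinate. Let $w$ be equal to
$H=2^{q+1}\la$ if all these digits are $1$, and to $0$ otherwise. There
are $\binom{q-1}{n-1}$ multi-indices $\bk$ with $0\le k_i<q$ and
$\sum_i(q-k_i)=q$. For each of them, consider the event that, for every
$i$, the first $k_i$ digits of the $i$th coordinate are $1$ and the
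next one is $-1$. These events are disjoint, each has probability
$2^{-(n-1)q-n}$, and $E_\bk w=2\la$ on the event corresponding to
$\bk$. So
\[
\bP\{\cM w>\la\}\ge p_q:=\binom{q-1}{n-1}2^{-(n-1)q-n},
\]
while $\E\,\Phi(w)=2^{-nq}\Phi(H)=o(p_q)$ as $q\to\infty$.

Take $\lceil p_q^{-1}\log(2/\e)\rceil$ copies of $w$, built on
consecutive blocks of $q$ digits, and let $W$ be their maximum. Then
$\cM W$ dominates the maximal function of each copy, and these maximal
functions are independent. Hence $\bP\{\cM W\le\la\}\le\e/2$. Also
$\E\,\Phi(W)$ is at most the number of copies times $\E\,\Phi(w)$,
which tends to $0$ as $q\to\infty$.
\end{proof}

\end{document}
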